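\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bR{\mathbb{R}}
\newcommand\cH{\mathcal{H}}
\newcommand\frA{\mathfrak{A}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Quasilinear parabolic equations in the whole space]
{On uniqueness for quasilinear parabolic equations in the whole space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Cauchy problem in $\bR^{n}$ for the uniformly parabolic
equation $u_{t}=\Div(a(t,x,u)Du)$, where $a$ is measurable in $(t,x)$
and $\beta$-H\"older continuous in $u$. For $\beta=1$, bounded solutions
with bounded measurable initial data are shown to be unique, which
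answers a question of Auscher and Bechtel. For $n\geq2$, a bounded
solution satisfying an $\alpha$-H\"older estimate is the only bounded
solution with its initial value if
$\beta\geq(n-2+\alpha)/(n-2+2\alpha)$, and this bound is sharp.
Thus $\beta=1/2$ suffices in the plane, whereas for $n\geq3$ no
$\beta<1$ suffices for all ellipticity constants. We also prove unique
solvability for initial data in BMO.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq1$ and
$$
Q=(0,1)\times\bR^{n}.
$$
For a real-valued function $u(t,x)$ we use the notation
$$
u_{t}=\frac{\partial u}{\partial t},\quad
D_{i}u=\frac{\partial u}{\partial x_{i}},\quad
Du=(D_{1}u,\dots,D_{n}u),\quad u^{+}=\max(u,0).
$$
The open ball of radius $r$ centered at $x$ is $B_{r}(x)$.

For $\delta,\beta\in(0,1]$ let $\frA(\delta,\beta)$ be the collection of
Borel functions $a(t,x,y)$ on $Q\times\bR$, with values in the real, not
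necessarily symmetric, $n\times n$ matrices, such that
$$
a\xi\cdot\xi\geq\delta|\xi|^{2},\quad |a|\leq\delta^{-1},\quad
|a(t,x,y)-a(t,x,y')|\leq K|y-y'|^{\beta}
$$
for all values of the arguments and some constant $K$. Here $|a|$ is the
operator norm. This paper is about the equation
\begin{equation}\label{eq}
u_{t}=\Div\big(a(t,x,u)Du\big)
\end{equation}
in $Q$. By a \emph{solution} we mean a function $u$ such that
$u,Du\in L_{2}((0,1)\times B)$ for every ball $B$ and \eqref{eq} holds
in the sense of distributions. A solution has a version which is
continuous for $t>0$ and continuous on $[0,1]$ as an $L_{2}(B)$-valued
function, and we always use this version. The question is whether a
bounded solution is determined by its initial value $u(0)$.

For the Cauchy--Dirichlet problem in a bounded domain, uniqueness is
classical. One tests the difference of two equations with an
approximation of $\operatorname{sign}(u-v)$ and obtains a contraction in
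$L_{1}$ (see \cite{AL}, \cite{Art}, \cite{CR}). This argument only
needs $\beta\geq1/2$, whatever the dimension.

In the whole space the difference of two bounded solutions need not be
integrable. Regular coefficients and data are treated in Chapter V of
\cite{LSU}. The closest result to ours is due to Auscher and Bechtel
\cite{AB}. They prove existence and uniqueness when $a$ is uniformly
continuous and Lipschitz in $y$, and $u(0)$ is bounded and uniformly
continuous. For $u(0)\in L_{\infty}$ they prove existence and list
uniqueness as an open problem. They also ask about existence for data
in VMO.

We show that uniqueness holds for all $u(0)\in L_{\infty}$, with no
continuity of $a$ in $(t,x)$. For coefficients which are uniformly
elliptic for all $y$, as above, we obtain existence and uniqueness for
$u(0)\in\mathrm{BMO}$.

We also find out how far the Lipschitz condition can be relaxed. The
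answer differs from the one in bounded domains. For $n\geq2$, if one of
the two solutions satisfies a scale invariant H\"older estimate with
exponent $\alpha$, then the exact condition is
\begin{equation}\label{cond}
\beta\geq\frac{n-2+\alpha}{n-2+2\alpha}.
\end{equation}
When \eqref{cond} fails, mass may enter from infinity. In particular,
for $n\geq3$ this can happen with $\beta$ arbitrarily close to $1$.

A related effect is known for conservation laws with non-Lipschitz
flux. There H\"older continuity of the flux with exponent $1-1/n$
guarantees uniqueness of bounded entropy solutions (see \cite{BK}, and
\cite{AM} for degenerate parabolic equations), and Kruzhkov and Panov
\cite{KP} gave an example of nonuniqueness. In those results the
coefficients do not depend on $(t,x)$. The number $1-1/n$ is the value
of the right-hand side of \eqref{cond} at $\alpha=1$.

Our uniqueness proof estimates a weighted integral of
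$[(u-v)^{+}]^{1+\eps}$, where $\eps$ is tied to time and to the size of
the weight. Three of its ingredients are borrowed. Smallness of the
oscillation of $v$ is used to control integrals containing $|Dv|^{2}$,
as in \cite{LSU}. Exponents depending on time are familiar from
\cite{Gr}. At the critical $\beta$ we first prove integrability and
then contraction, as is done for conservation laws (see \cite{BK}).
Our examples use truncated copies of the planar solution of
Meyers \cite{Me}.

The results are stated in Section \ref{sec main}. Section \ref{sec aux}
contains the basic estimate on a short time interval, and in Section
\ref{sec unique} we iterate it. In Section \ref{sec general}
nonuniqueness is reduced to the construction of certain periodic
functions, which is carried out in Section \ref{sec example}. Unbounded
initial data are the subject of Section \ref{sec bmo}. The letter $N$
stands for finite constants which may change from line to line.

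\section{Main results}\label{sec main}

A parabolic dilation reduces any finite time interval to $(0,1)$. Also,
for bounded solutions the conditions on $a$ are only needed for $y$ in a
compact interval containing their ranges, since $y$ can be replaced by
its projection on that interval.

We recall two facts from the linear theory. First, by Caccioppoli's
inequality, every bounded solution satisfies
\begin{equation}\label{energy}
\sup_{x_{0}\in\bR^{n}}\int_{0}^{1}\int_{B_{1}(x_{0})}|Du|^{2}\,dxdt<\infty.
\end{equation}
This is true even if $Du$ is only assumed to be in $L_{2,\rm loc}(Q)$
(see Section 3 of \cite{AB}), so our bounded solutions are the same as
those of \cite{AB}.

To state the second fact, for $\alpha\in(0,1]$ let $\cH^{\alpha}$ be the
set of functions $u$ for which there is a constant $M>0$ such that
\begin{equation}\label{holder}
|u(t,x)-u(s,x')|\leq M\rho^{\alpha}
\end{equation}
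whenever $\rho\in(0,1]$, $0<s\leq t\leq1$, $t-s\leq\rho^{2}s$, and
$|x-x'|\leq\rho\sqrt{s}$. This imposes no regularity on $u(0)$. By
Nash's theorem (see \cite{Na} and Chapter III of \cite{LSU}) there is
an $\alpha_{0}=\alpha_{0}(n,\delta)\in(0,1)$ such that every bounded
solution belongs to $\cH^{\alpha_{0}}$.

Set
$$
\beta_{1}(\alpha)=\frac12,\qquad
\beta_{n}(\alpha)=\frac{n-2+\alpha}{n-2+2\alpha}\quad\text{for}\quad n\geq2,
$$
so that $1/2\leq\beta_{n}(\alpha)<1$.

\begin{theorem}\label{thm unique}
Let $\alpha\in(0,1]$, $\beta\in[\beta_{n}(\alpha),1]$, and
$a\in\frA(\delta,\beta)$. Let $u$ and $v$ be bounded solutions of
\eqref{eq}, at least one of which is in $\cH^{\alpha}$. Then for all
$t\in[0,1]$
\begin{equation}\label{contr}
\int_{\bR^{n}}(u-v)^{+}(t,x)\,dx\leq\int_{\bR^{n}}(u-v)^{+}(0,x)\,dx.
\end{equation}
In particular, $u(0)\leq v(0)$ implies $u\leq v$, and $u(0)=v(0)$
implies $u=v$.
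\end{theorem}

\begin{corollary}\label{cor unique}
Let $a\in\frA(\delta,\beta)$. Any two bounded solutions of \eqref{eq}
satisfy \eqref{contr}, and hence coincide if their initial values do,
in each of the following cases:

(i) $\beta=1$ or, more generally,
$\beta\geq\beta_{n}(\alpha_{0}(n,\delta))$;

(ii) $n\leq2$ and $\beta\geq1/2$;

(iii) $n\geq2$, $\beta\geq1-1/n$, and $a$ is H\"older continuous in
$(t,x)\in Q$ with some exponent, uniformly with respect to $y$.
\end{corollary}

Cases (i) and (ii) follow from Nash's theorem. In case (iii), take a
bounded solution $u$, $s\in(0,1]$, and $x_{0}\in\bR^{n}$. The function
$\hat u(t,x)=u(st,x_{0}+\sqrt{s}x)$ solves a linear equation in
$(1/4,\min(2,1/s))\times B_{2}(0)$. Since $u\in\cH^{\alpha_{0}}$, the
coefficients $a(st,x_{0}+\sqrt{s}x,\hat u)$ of this equation have a
H\"older norm bounded independently of $s$ and $x_{0}$. The interior
Schauder estimates for divergence form equations (Chapter IV of
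\cite{Li}) then bound the Lipschitz constant of $\hat u$ in $x$ and its
$1/2$-H\"older constant in $t$ on the smaller cylinder where
$t\geq1/2$, $|x|\leq1$. Hence $u\in\cH^{1}$, and
$\beta_{n}(1)=1-1/n$.

The next theorem shows that $\beta_{n}(\alpha)$ cannot be lowered.

\begin{theorem}\label{thm example}
Let $n\geq2$, $\alpha\in(0,1]$, and $0<\beta<\beta_{n}(\alpha)$. Then
there exist $\delta>0$, a symmetric $a\in\frA(\delta,\beta)$, and two
different bounded solutions $u,v$ of \eqref{eq} with $u(0)=v(0)$, such
that $v=e^{-t}V(x)$, where $V$ is periodic and H\"older continuous with
exponent $\alpha$. In particular, $v\in\cH^{\alpha}$.

If $\beta<1-1/n$, then $V$ can be taken infinitely differentiable and
$a$ H\"older continuous in all variables.
\end{theorem}

Since $\beta_{n}(\alpha)\to1$ as $\alpha\downarrow0$ for $n\geq3$, we
obtain the following.

\begin{corollary}
Let $n\geq2$ and $\beta\in(0,1]$. Bounded solutions are determined by
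their initial values for all $\delta$ and all $a\in\frA(\delta,\beta)$
if and only if
$$
n=2\ \text{ and }\ \beta\geq1/2,\qquad\text{or}\qquad
n\geq3\ \text{ and }\ \beta=1.
$$
If only coefficients H\"older continuous in all variables are admitted,
then the necessary and sufficient condition is $\beta\geq1-1/n$.
\end{corollary}

\begin{remark}
In Theorem \ref{thm example} the number $\delta$ depends on $\alpha$
and $\beta$. For $n\geq3$ we do not determine the best $\beta$ for a
prescribed $\delta$. Nor do we discuss whether $1/2$ can be lowered
for $n=1$.
\end{remark}

Our last result includes existence and allows unbounded data.

\begin{theorem}\label{thm bmo}
Let $a\in\frA(\delta,\beta)$ with
$\beta\geq\beta_{n}(\alpha_{0}(n,\delta))$, and let
$u_{0}\in\mathrm{BMO}(\bR^{n})$. Then \eqref{eq} has exactly one
solution such that $u(0)=u_{0}$ and
\begin{equation}\label{growth}
\int_{Q}u^{2}e^{-|x|}\,dxdt<\infty.
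\end{equation}
If $u_{0}$ is bounded, then so is $u$.
\end{theorem}

\section{Auxiliary results}\label{sec aux}

Throughout this section $1/2\leq\beta<1$, $a\in\frA(\delta,\beta)$, and
$u,v$ are solutions of \eqref{eq}, not necessarily bounded, which
satisfy \eqref{energy} and $|u-v|\leq1$. Put
$$
w=u-v,\quad z=w^{+},\quad\kappa=\frac{2\beta-1}{1-\beta}.
$$
With $A=a(t,x,u)$, $B=a(t,x,v)$, and $g=(A-B)Dv$, we have
\begin{equation}\label{system}
w_{t}=\Div(ADw+g),\quad v_{t}=\Div(BDv),\quad
|g|\leq K|w|^{\beta}|Dv|.
\end{equation}

For $R\geq1$ introduce
$$
\zeta(x)=\zeta_{R}(x)=\exp\big(1-\sqrt{1+|x|^{2}/R^{2}}\big),\quad
\chi_{R}(x)=\min(1,|x|/R).
$$
Then $\zeta\leq1$ and $|D\zeta|\leq R^{-1}\chi_{R}\zeta$. In particular,
the values of $\zeta$ in a unit ball are comparable, and \eqref{energy}
gives
\begin{equation}\label{energyR}
\int_{Q}(1+|Du|^{2}+|Dv|^{2})\zeta\,dxdt\leq NR^{n}
\end{equation}
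with $N$ independent of $R$. Integrals in $x$ with no domain indicated
are taken over $\bR^{n}$.

\begin{lemma}\label{lem chain}
Let $\Psi(x,y_{1},y_{2})$ be twice continuously differentiable and
vanish for $x$ outside a ball. Then for $0<s\leq t\leq1$
$$
\int\Psi(x,w,v)\,dx\,\Big|_{s}^{t}
=-\int_{s}^{t}\!\!\int\big[(ADw+g)\cdot D(\Psi_{y_{1}})
+BDv\cdot D(\Psi_{y_{2}})\big]\,dxd\tau,
$$
where $D$ is applied to the composite functions $\Psi_{y_{i}}(x,w,v)$.
\end{lemma}

Proof. Mollify \eqref{system} in $x$. For the mollified functions and
fluxes the formula follows from the chain rule and integration by
parts. Since $w$ and $v$ are continuous on $[s,t]\times\bR^{n}$, and
the gradients and fluxes converge locally in $L_{2}$, we can pass to
the limit. \qed

\begin{lemma}\label{lem step}
Let $\eps\in(0,1]$, $r,\omega>0$, and $0<s\leq t\leq1$. Suppose that
$$
|v(\tau,x)-v(s,x')|\leq\omega\quad\text{for}\quad
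\tau\in[s,t],\quad|x-x'|\leq r.
$$
Then, for $f=z^{1+\eps}$ and a constant $N=N(n,\delta,\beta,K)$,
\begin{align}
\int f(t)\zeta\,dx&\leq(1+\eps)\int f(s)\zeta\,dx
+N\int_{s}^{t}\!\!\int\Big(\frac{\eps}{r^{2}}
+\frac{\chi_{R}^{2}}{\eps R^{2}}\Big)f\zeta\,dxd\tau\notag\\
&\quad+N\eps\omega^{\kappa}\int_{s}^{t}\!\!\int|Dv|^{2}\zeta\,dxd\tau.
\label{step}
\end{align}
\end{lemma}

Proof. Let $\bar v(x)$ be a mollification of $v(s,\cdot)$ at scale $r$,
and let $\psi=v-\bar v$. On $[s,t]\times\bR^{n}$ we have
$|\psi|\leq\omega$ and $|D\bar v|\leq N\omega/r$. For a number
$c\in(0,1]$ to be specified below, set
$$
\lambda=c\omega^{-2},\quad m=1+\eps\lambda\psi^{2},
$$
so that $1\leq m\leq1+\eps$. Until $c$ is chosen, the constants $N$ do
not depend on it.

For $\sigma>0$ define $\Phi\in C^{2}(\bR)$ by $\Phi=0$ on $(-\infty,0]$
and
$$
\Phi''(y)=\eps(1+\eps)y^{\eps-1}\min(1,y/\sigma),\quad y>0.
$$
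As $\sigma\downarrow0$, the functions $\Phi,\Phi',\Phi''$ increase on
$(0,\infty)$ to $y^{1+\eps}$ and its first two derivatives. We apply
Lemma \ref{lem chain} to $\Phi(w)m\zeta$, first cutting $\zeta$ off and
then removing the cutoff with the help of \eqref{energyR}. This gives
\begin{equation}\label{ident}
\int\Phi(w)m\zeta\,dx\,\Big|_{s}^{t}
=-\int_{s}^{t}\!\!\int(J_{1}+J_{2}+J_{3})\,dxd\tau,
\end{equation}
where
\begin{align*}
J_{1}&=\Phi''(w)\,(ADw+g)\cdot Dw\;m\zeta,\\
J_{2}&=\Phi'(w)\,(ADw+g)\cdot
\big[2\eps\lambda\psi\zeta(Dv-D\bar v)+mD\zeta\big],\\
J_{3}&=2\eps\lambda\,BDv\cdot\big[\Phi(w)\zeta(Dv-D\bar v)
+\Phi'(w)\psi\zeta Dw+\Phi(w)\psi D\zeta\big].
\end{align*}

Introduce the following functions, all equal to zero where $z=0$:
$$
X=z^{\eps-1}|Dz|^{2},\quad Y=z^{\eps-1+2\beta}|Dv|^{2},
$$
$$
P=\lambda f|Dv|^{2},\quad
\Pi=f\big(r^{-2}+\eps^{-2}R^{-2}\chi_{R}^{2}\big).
$$
By ellipticity and Young's inequality,
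$$
J_{1}\geq(\delta/2)\Phi''(w)|Dz|^{2}\zeta-N\eps Y\zeta.
$$
We insert this into \eqref{ident} and let $\sigma\downarrow0$. The
function $\Phi''(w)|Dz|^{2}$ increases to $\eps(1+\eps)X$. In $J_{2}$
and $J_{3}$ we use dominated convergence and keep the same notation for
the limits. Observe that
$$
z^{\eps}|Dz|=\sqrt{fX},\quad z^{\eps}|g|\leq K\sqrt{fY},\quad
\lambda\omega\sqrt{f}\,|Dv|=\sqrt{cP},\quad\lambda\omega^{2}\leq1,
$$
$$
\sqrt{f}/r\leq\sqrt{\Pi},\quad \sqrt{f}\,|D\zeta|\leq\eps\sqrt{\Pi}\,\zeta.
$$
Therefore the limits satisfy
$$
|J_{2}|\leq N\eps\sqrt{X+Y}\,\big(\sqrt{cP}+\sqrt{\Pi}\big)\zeta,
$$
$$
J_{3}\geq2\delta\eps P\zeta
-N\eps\sqrt{cP}\,\big(\sqrt{X}+\sqrt{\Pi}\big)\zeta.
$$
By Young's inequality the terms containing $X$ are absorbed by
$(\delta/2)\eps X\zeta$, and we obtain
$$
\int fm\zeta\,dx\,\Big|_{s}^{t}\leq
\eps\int_{s}^{t}\!\!\int\big[N_{1}(Y+cP+\Pi)-2\delta P\big]\zeta\,dxd\tau
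$$
with $N_{1}=N_{1}(n,\delta,K)\geq1$. Take $c=\delta/N_{1}$. The bracket
becomes $N_{1}\Pi+N_{1}Y-\delta P$. Where $z>0$, we have
$$
N_{1}Y-\delta P=\big(N_{1}z^{2\beta-2}-\delta c\omega^{-2}\big)f|Dv|^{2}.
$$
This can be positive only if $z\leq N\omega^{1/(1-\beta)}$. In that
case, since $z\leq1$ and $2\beta\geq1$,
$$
Y\leq z^{2\beta-1}|Dv|^{2}\leq N\omega^{\kappa}|Dv|^{2}.
$$
Thus the bracket is at most $N_{1}\Pi+N\omega^{\kappa}|Dv|^{2}$, and
\eqref{step} follows because $1\leq m\leq1+\eps$. \qed

\section{Proof of Theorem \protect\ref{thm unique}}\label{sec unique}

The substitution $(u,v,a(t,x,y))\to(-v,-u,a(t,x,-y))$ leaves $u-v$
unchanged, so we may assume that it is $v$ which lies in
$\cH^{\alpha}$. Then Theorem \ref{thm unique} is contained in the
following statement, which is also needed in Section \ref{sec bmo}.

\begin{theorem}\label{thm general}
Let $\alpha\in(0,1]$, $\beta\in[\beta_{n}(\alpha),1]$, and
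$a\in\frA(\delta,\beta)$. Let $u,v$ be solutions of \eqref{eq}
satisfying \eqref{energy}. If $u-v$ is bounded and $v\in\cH^{\alpha}$,
then \eqref{contr} holds.
\end{theorem}

Proof. Since $a$ is bounded, we may decrease $\beta$ and assume that
$\beta=\beta_{n}(\alpha)$. Then
\begin{equation}\label{crit}
\alpha\kappa=(n-2)^{+}.
\end{equation}
After dividing $u$ and $v$ by a constant and changing $a$ accordingly,
we have $|u-v|\leq1$, as in Section \ref{sec aux}. We may also assume
that
$$
I:=\int z(0,x)\,dx<\infty.
$$

Fix $t\in(0,1]$, $\eta\in(0,1]$, and $R\geq1$. The constants below do
not depend on these three numbers. For integers $k\leq0$ put
$$
s_{k}=t(1+R^{-2})^{k},\quad r_{k}=\frac{\sqrt{s_{k}}}{R},\quad
\sigma_{k}=\frac{\sqrt{s_{k}}}{R^{2}},\quad\eps_{k}=\eta\sigma_{k},
$$
$$
F_{k}(\tau)=\int z^{1+\eps_{k}}(\tau,x)\zeta_{R}(x)\,dx,\quad
I_{k}=F_{k}(s_{k}).
$$
For $k<0$ we have $s_{k+1}-s_{k}=r_{k}^{2}\leq s_{k}$, so that
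\begin{equation}\label{sum}
\sum_{k<0}\sigma_{k}=\sum_{k<0}\frac{s_{k+1}-s_{k}}{\sqrt{s_{k}}}
\leq\sqrt2\int_{0}^{1}\frac{d\tau}{\sqrt\tau}\leq3.
\end{equation}
Since $z\leq1$ and $\eps_{k+1}\geq\eps_{k}$, we have
$I_{k+1}\leq F_{k}(s_{k+1})$. Also
\begin{equation}\label{start}
\limsup_{k\to-\infty}I_{k}\leq
\lim_{\tau\downarrow0}\int z(\tau,x)\zeta_{R}\,dx\leq I.
\end{equation}

By \eqref{holder}, Lemma \ref{lem step} applies on $[s_{k},\tau]$ for
$\tau\in[s_{k},s_{k+1}]$ with $\eps=\eps_{k}$, $r=r_{k}$, and
$\omega=MR^{-\alpha}$. Here
$$
\frac{\eps_{k}}{r_{k}^{2}}=\frac{\eta}{\sqrt{s_{k}}},\quad
\frac{1}{\eps_{k}R^{2}}=\frac{1}{\eta\sqrt{s_{k}}},\quad
\eps_{k}\omega^{\kappa}\leq N\eta R^{-n},
$$
the last relation being due to \eqref{crit}. Consequently,
\begin{align}
F_{k}(\tau)&\leq(1+\eta\sigma_{k})I_{k}+N\eta E_{k}
+\frac{N\eta}{\sqrt{s_{k}}}\int_{s_{k}}^{\tau}F_{k}(s)\,ds\notag\\
&\quad+\frac{N}{\eta\sqrt{s_{k}}}\int_{s_{k}}^{\tau}\!\!\int
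\chi_{R}^{2}z^{1+\eps_{k}}\zeta_{R}\,dxds,\label{rec}
\end{align}
where
$$
E_{k}=R^{-n}\int_{s_{k}}^{s_{k+1}}\!\!\int|Dv|^{2}\zeta_{R}\,dxds.
$$
By \eqref{energyR}, $\sum_{k<0}E_{k}\leq N$.

We use \eqref{rec} twice. First take $\eta=1$ and estimate $\chi_{R}$
by one. Gronwall's inequality yields
$$
I_{k+1}\leq e^{N\sigma_{k}}(I_{k}+NE_{k}),
$$
and then \eqref{sum} and \eqref{start} give $I_{0}\leq N(I+1)$. As
$R\to\infty$, we have $\eps_{0}\to0$ and $\zeta_{R}\to1$. By Fatou's
lemma and the arbitrariness of $t$,
\begin{equation}\label{integrable}
\sup_{t\in(0,1]}\int z(t,x)\,dx<\infty.
\end{equation}

Now take any $\eta\in(0,1]$, and apply Gronwall's inequality treating
the last term of \eqref{rec} as a free term. The same iteration gives
$$
I_{0}\leq e^{N\eta}\Big(I+N\eta
+\frac{N}{\eta}\int_{0}^{1}\!\!\int\frac{\chi_{R}^{2}z}{\sqrt{s}}\,dxds\Big).
$$
By \eqref{integrable} the function $z/\sqrt{s}$ is integrable over $Q$,
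so the last integral tends to zero as $R\to\infty$. Hence
$$
\int z(t,x)\,dx\leq e^{N\eta}(I+N\eta),
$$
and we get \eqref{contr} by letting $\eta\downarrow0$. \qed

\section{General conditions for nonuniqueness}\label{sec general}

Here $n\geq2$ and $\beta\in(0,1)$. Inequalities involving generalized
derivatives are understood almost everywhere. For vectors $d$ and
$p\ne0$ of the same dimension, the matrix
$$
S(d,p)=\frac{d\otimes p+p\otimes d}{|p|^{2}}
-\frac{(d\cdot p)\,p\otimes p}{|p|^{4}}
$$
is symmetric and satisfies
\begin{equation}\label{matrix}
S(d,p)p=d,\quad|S(d,p)|\leq3|d|/|p|.
\end{equation}

\begin{lemma}\label{lem reduction}
Let $A(x)$ be a bounded, symmetric, uniformly positive Borel matrix
function, and let $V\in W^{1}_{2,\rm loc}(\bR^{n})$ be a bounded
continuous function with
\begin{equation}\label{eigen}
\Div(ADV)=-V.
\end{equation}
Suppose that there are a bounded locally Lipschitz function $Z\geq0$,
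$Z\not\equiv0$, and a Borel vector field $E$ such that
\begin{equation}\label{ZE}
\Div E\geq Z,\quad|E|+|DZ|\leq NZ^{\beta}|DV|,
\end{equation}
the first inequality holding in the sense of distributions. Then there
exist $\delta>0$ and a symmetric $a\in\frA(\delta,\beta)$ for which
\eqref{eq} has two different bounded solutions with initial value $V$,
one of them being $v=e^{-t}V$.

If, in addition, $A$, $DV$, $E$, and $DZ$ are bounded and Lipschitz, and
$|DV|$ is bounded away from zero on $\{Z>0\}$, then $a$ can be taken
H\"older continuous in all variables.
\end{lemma}

Proof. Let $k=1/(1-\beta)$, so that $k-1=k\beta$. For small $c>0$ put
$$
w=(ct)^{k}Z,\quad G=kc(ct)^{k\beta}E,\quad g=G-ADw,\quad
\underline u=v+w.
$$
By \eqref{ZE} we have in $Q$
$$
w_{t}\leq\Div G,\quad|g|+|Dw|\leq Ncw^{\beta}|Dv|,
$$
with $N$ independent of $c$. If $c$ is small, then $w\leq1$ and
$|Dw|\leq|Dv|/2$. Define $H=S(g,D\underline u)$ where $g\ne0$ and the
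above pointwise inequalities hold, and $H=0$ elsewhere. By
\eqref{matrix},
$$
|H|\leq Ncw^{\beta},\quad(A+H)D\underline u=ADv+G.
$$
We fix $c$ so small that $|H|$ is less than half of the lower bound of
$A$. Since $v_{t}=\Div(ADv)$, we see that
$$
\underline u_{t}\leq\Div\big((A+H)D\underline u\big),\quad
\underline u(0)=V.
$$

Let $u$ be the bounded solution of the linear problem
$$
u_{t}=\Div((A+H)Du),\quad u(0)=V
$$
(see \cite{Aro}). Both $u$ and $v$, and hence $\underline u$, satisfy
\eqref{energy}. Testing the difference of the two relations with
$(\underline u-u)^{+}\zeta_{1}$ and using Gronwall's inequality, we get
the usual comparison $u\geq\underline u=v+w$. In particular, $u\ne v$.

Now set $a(t,x,y)=A(x)$ where $w=0$, and
\begin{equation}\label{coef}
a(t,x,y)=A+H\min\big(1,(y-v)^{+}/w\big)
\end{equation}
where $w>0$. This matrix is symmetric, bounded, and uniformly positive,
and for $w>0$
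$$
|a(t,x,y)-a(t,x,y')|\leq Nw^{\beta}\min(1,|y-y'|/w)\leq N|y-y'|^{\beta}.
$$
Furthermore, $a(t,x,v)=A$ and $a(t,x,u)=A+H$. Thus both $u$ and $v$
solve \eqref{eq}.

Under the additional assumptions $v$ and $w$ are Lipschitz, $g$ and
$D\underline u$ are bounded and H\"older continuous, and
$|D\underline u|$ is bounded away from zero where $g\ne0$. Hence $H$ is
H\"older continuous. Replacing the denominator $w$ in \eqref{coef} by
$\max(w,\sigma)$ changes $a$ by at most $N\sigma^{\beta}$ and makes the
factor multiplying $H$ Lipschitz with constant $N/\sigma$. For two
points at a distance $d\leq1$, the choice $\sigma=\sqrt d$ gives the
required H\"older estimate. \qed

\medskip

For $\nu<n$ the field $x|x|^{-\nu}$ has positive divergence. To obtain
\eqref{ZE} we will concentrate its $i$th component in thin tubes
parallel to the $i$th axis, in which $|DV|$ is large.

Let $\Lambda(s)=\exp(-1/(1-s^{2}))$ for $|s|<1$ and $\Lambda(s)=0$
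otherwise. Note that $|\Lambda'|\leq N\Lambda^{\beta}$. Let $\vartheta$
be the $1$-periodic function with mean value one which is a constant
multiple of $\Lambda(8s)$ for $|s|\leq1/2$. Set
$$
\mu(x)=\frac1n\sum_{i=1}^{n}\vartheta(x_{i}).
$$
Then $\mu+|D\mu|\leq N\mu^{\beta}$. Let $\Theta$ be a periodic primitive
of $1-\vartheta$, and let $e_{1},\dots,e_{n}$ be the standard basis.
The smooth periodic fields
$$
\xi^{0}_{i}=\frac1n\sum_{l\ne i}\big[\vartheta(x_{i})\Theta(x_{l})e_{l}
-\vartheta(x_{l})\Theta(x_{i})e_{i}\big]
$$
satisfy
\begin{equation}\label{xi0}
\Div\xi^{0}_{i}=\vartheta(x_{i})-\mu,\quad|\xi_{i}^{0}|\leq N\mu.
\end{equation}

\begin{lemma}\label{lem transport}
Let $0<\nu<n$, and let $V\in W^{1}_{2,\rm loc}(\bR^{n})$ be such that
$|DV|$ is bounded away from zero on $\{\mu>0\}$. Suppose that for
$i=1,\dots,n$ and all large integers $j$ we are given a Lipschitz
function $\theta_{ij}\geq0$, independent of $x_{i}$, and a Borel field
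$\xi_{ij}$, such that, with $R=2^{j}$,
\begin{gather}
\Div\xi_{ij}=\theta_{ij}-\mu,\quad|\xi_{ij}|\leq\eps_{j}R\mu,\quad
\theta_{ij}\leq NR^{\nu},\label{T1}\\
R\theta_{ij}+|D\theta_{ij}|\leq NR^{\nu(1-\beta)}\theta_{ij}^{\beta}|DV|,
\label{T2}\\
|\xi_{ij}|\leq NR^{\nu(1-\beta)}\mu^{\beta}|DV|,\label{T3}
\end{gather}
where $\eps_{j}\to0$ and $N$ is independent of $j$. Then there exist a
bounded locally Lipschitz $Z\geq0$, $Z\not\equiv0$, and a field $E$
satisfying \eqref{ZE}.
\end{lemma}

Proof. Let $\chi(s)=\Lambda(s)/\sum_{j\in\mathbb Z}\Lambda(s-j)$, so that
$|\chi'|\leq N\chi^{\beta}$. For large $L$ put
$$
\langle x\rangle=(L^{2}+|x|^{2})^{1/2},\quad q=\langle x\rangle^{-\nu},
\quad q_{j}=q\,\chi(\log_{2}\langle x\rangle-j).
$$
Then $\sum_{j}q_{j}=q$ and $\Div(xq)\geq(n-\nu)q$. The function $q_{j}$
vanishes outside $\Omega_{j}=\{R/2<\langle x\rangle<2R\}$, where
$R=2^{j}$. Only those $j$ for which $2R>L$ occur below, and each point
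lies in at most two of the sets $\Omega_{j}$.

Set $c=(n-\nu)/(n+2)$ and $f_{ij}=cq_{j}-D_{i}(x_{i}q_{j})$. The
derivatives of $\langle x\rangle$ of order $l$ are bounded by
$N\langle x\rangle^{1-l}$. Hence in $\Omega_{j}$
\begin{equation}\label{qj}
|f_{ij}|+R|Df_{ij}|\leq Nq,\quad
q_{j}+|Dq_{j}|\leq NR^{-\nu(1-\beta)}q_{j}^{\beta},
\end{equation}
with $N$ independent of $j$ and $L$. Define
$$
Z=cq\mu+c\sum_{i,j}q_{j}\theta_{ij},\quad
E=\sum_{i,j}\big(x_{i}q_{j}\theta_{ij}e_{i}+f_{ij}\xi_{ij}\big).
$$
The function $Z$ is bounded by the last inequality in \eqref{T1}. Since
$D_{i}\theta_{ij}=0$,
\begin{align*}
\Div E&=\sum_{i,j}\big[D_{i}(x_{i}q_{j})\theta_{ij}
+f_{ij}(\theta_{ij}-\mu)+Df_{ij}\cdot\xi_{ij}\big]\\
&=c\sum_{i,j}q_{j}\theta_{ij}+\mu\big[\Div(xq)-cnq\big]
+\sum_{i,j}Df_{ij}\cdot\xi_{ij}\\
&\geq c\sum_{i,j}q_{j}\theta_{ij}
+q\mu\big(2c-N\sup_{2^{j+1}>L}\eps_{j}\big).
\end{align*}
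For sufficiently large $L$ this gives $\Div E\geq Z$.

Next, $|E|+|DZ|$ is at most a constant times
$$
q(\mu+|D\mu|)+\sum_{i,j}(q_{j}+|Dq_{j}|)(R\theta_{ij}+|D\theta_{ij}|)
+\sum_{i,j}q|\xi_{ij}|1_{\Omega_{j}}.
$$
The first term is dominated by $N(q\mu)^{\beta}|DV|$, owing to the lower
bound on $|DV|$. So is each term of the last sum, by \eqref{T3} and the
inequality $q\leq NR^{-\nu}$ in $\Omega_{j}$. By \eqref{T2} and
\eqref{qj}, each term of the middle sum is dominated by
$N(q_{j}\theta_{ij})^{\beta}|DV|$. This yields the second inequality in
\eqref{ZE}. \qed

\section{Proof of Theorem \protect\ref{thm example}}\label{sec example}

We treat first the smooth case $\beta<1-1/n$. For the remaining range
we then modify $V$ and $A$, and finally construct $\theta_{ij}$ and
$\xi_{ij}$.

Take a smooth odd function $\phi$ on $\bR$ such that
$$
\phi(s+1/2)=-\phi(s),\quad\phi(s)=s\ \text{ for }\ |s|\leq1/8,
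$$
$$
\phi'>0\ \text{ on }\ (-1/4,1/4),\quad\phi''(1/4)<0.
$$
The functions $\phi'(s)$ and $\int_{s}^{1/4}\phi$ are even and positive
on $(-1/4,1/4)$, have simple zeros at $\pm1/4$, and change sign under
the shift by $1/2$. Hence
$$
b(s)=\frac{1}{\phi'(s)}\int_{s}^{1/4}\phi(\tau)\,d\tau
$$
extends to a smooth positive periodic function. We have
$(b\phi')'=-\phi$ and $b(s)=b_{0}-s^{2}/2$ for $|s|\leq1/8$, where
$b_{0}=b(0)$. It follows that
$$
V_{0}=\sum_{i}\phi(x_{i}),\quad
A_{0}=\operatorname{diag}(b(x_{1}),\dots,b(x_{n}))
$$
satisfy \eqref{eigen}, and that $|DV_{0}|\geq1$ on $\{\mu>0\}$.

If $\beta<1-1/n$, take $V=V_{0}$, $A=A_{0}$, and $\nu=1/(1-\beta)$, so
that $1<\nu<n$. For each $i$ pick $l\ne i$, and put
$\theta_{ij}=\vartheta(x_{l})$ and $\xi_{ij}=\xi_{l}^{0}$. Conditions
\eqref{T1}--\eqref{T3} follow from \eqref{xi0} and the inequality
$\vartheta+|\vartheta'|\leq N\vartheta^{\beta}$. The functions $Z$ and
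$E$ built in Lemma \ref{lem transport} are then bounded together with
each of their derivatives, and $\{Z>0\}=\{\mu>0\}$. Both parts of Lemma
\ref{lem reduction} apply, and the theorem follows in this case.

Since $\beta_{n}(\alpha)=1-1/n$ for $n=2$ and for $\alpha=1$, from now
on we assume that $n\geq3$ and $\alpha<1$. The inequality
$\beta<\beta_{n}(\alpha)$ means that $(n-2+2\alpha)(1-\beta)>\alpha$.
Hence we can fix $\nu\in(0,n)$ and $\gamma\in(0,1)$ such that
\begin{equation}\label{param}
(\nu-2+2\alpha)(1-\beta)>\alpha+\gamma(1-\alpha).
\end{equation}
Then fix $h\in(0,1/16)$ with $18h^{2}\leq b_{0}\gamma^{2}$. The
constants $N$ below may depend on all these numbers, but not on $j$.

In the square $\Sigma=(0,h)\times(-h,0)$ choose disjoint squares
$\Sigma_{j}$, $j\geq1$, with sides $h/(2j^{2})$. With $j$ we associate
the numbers
$$
R=2^{j},\quad r=R^{-1},\quad\ell=R^{-\alpha}.
$$
For every sufficiently large $j$ we place in $\Sigma_{j}$ disjoint open
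disks of radius $\ell$, whose number $m_{j}$ satisfies
\begin{equation}\label{count}
m_{j}\ell^{2}\geq N^{-1}j^{-4}.
\end{equation}
We call them the disks of rank $j$. In such a disk we write $y$ for the
position relative to the center, and
$$
\rho=|y|,\quad\lambda=\big(\ell/\max(\rho,r)\big)^{1-\gamma}\geq1.
$$
Define $U=(\lambda-1)(y_{1}+y_{2})$ in each disk, put $U=0$ in the rest
of $[-1/2,1/2]^{2}$, and extend $U$ with period one in both variables.
Finally, let
$$
V(x)=V_{0}(x)+U(x_{1},x_{2})+U(x_{2},x_{3})+U(x_{3},x_{1}).
$$

By a \emph{tube} we mean the set of $x\in\bR^{n}$ for which a given one
of the pairs $(x_{1},x_{2})$, $(x_{2},x_{3})$, $(x_{3},x_{1})$ lies in a
given integer translate of a disk. All tubes are disjoint. Indeed, any
two different pairs have a common coordinate, which modulo one would
have to lie in both $(0,h)$ and $(-h,0)$. Note also that
$\mu\geq N^{-1}$ in the tubes.

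\begin{lemma}\label{lem V}
The function $V$ is H\"older continuous with exponent $\alpha$, belongs
to $W^{1}_{2,\rm loc}$, and satisfies \eqref{eigen} with a bounded,
symmetric, uniformly positive $A$. Moreover, $|DV|\geq\gamma\lambda$ in
the tubes and $|DV|\geq\gamma$ on $\{\mu>0\}$.
\end{lemma}

Proof. The restriction of $U$ to a disk, extended by zero, is bounded
by $N\ell$ and has Lipschitz constant at most $N\ell/r$. Its increment
over a distance $s$ is therefore at most
$$
N\ell\min(1,s/r)\leq N\ell r^{-\alpha}s^{\alpha}=Ns^{\alpha}.
$$
Since two points meet at most two disks, $U$ is $\alpha$-H\"older
continuous. In a disk we have $|DU|\leq N\lambda$, and the integral of
$\lambda^{2}$ over the disk is at most $\pi\ell^{2}/\gamma$. The disks
are disjoint, so the sum of these restrictions converges in
$W^{1}_{2,\rm loc}$.

Consider one disk in the $(x_{1},x_{2})$-plane. Let $\mathbf 1=(1,1)$,
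let $\hat y=y/\rho$, and let $\hat y^{\perp}$ be $\hat y$ rotated by
$\pi/2$. Put $\sigma=\hat y\cdot\mathbf 1$ and denote by primes its
derivatives with respect to the polar angle, so that $\sigma''=-\sigma$
and $\sigma^{2}+(\sigma')^{2}=2$. In the corresponding tube
$(D_{1}V,D_{2}V)=DW$, where
$$
W=x_{1}+x_{2}+U=\text{const}+\lambda\rho\sigma.
$$
We have $DW=\lambda\mathbf 1$ for $\rho<r$ and
$DW=\lambda(\gamma\sigma\hat y+\sigma'\hat y^{\perp})$ for
$r<\rho<\ell$. Thus $|DW|\geq\gamma\lambda$. Since $DV=DV_{0}$ outside
the tubes, both lower bounds on $|DV|$ follow.

As in Meyers' example \cite{Me}, let
$$
C=\gamma^{-1}\hat y\otimes\hat y+\gamma\,\hat y^{\perp}\otimes\hat y^{\perp}
\quad\text{for}\quad r<\rho<\ell,
$$
and let $C$ be the identity for $\rho<r$. In the annulus
$CDW=\lambda(\sigma\hat y+\gamma\sigma'\hat y^{\perp})$, and the
divergence of this field is
$\gamma\lambda\rho^{-1}(\sigma+\sigma'')=0$. The radial component of
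$CDW$ is continuous across $\rho=r$ and equals that of $\mathbf 1$ at
$\rho=\ell$. The tangential field
$\Gamma=(\lambda-1)\rho^{2}\sigma'\hat y^{\perp}$ has divergence
$(\lambda-1)\rho\sigma''=-U$. Hence
$$
F=b_{0}(CDW-\mathbf 1)+\Gamma,
$$
extended by zero, has distributional divergence equal to $-U$ in the
disk and zero elsewhere. Also $|F|\leq N\lambda$.

Let $d=\Gamma-(x_{1}^{2},x_{2}^{2})/2$. Then $|d|\leq3h^{2}\lambda$, and
by \eqref{matrix}
$$
|S(d,DW)|\leq9h^{2}/\gamma\leq b_{0}\gamma/2.
$$
So the symmetric matrix $A'=b_{0}C+S(d,DW)$ has eigenvalues between
$b_{0}\gamma/2$ and $2b_{0}/\gamma$, and
$$
A'DW=(b(x_{1}),b(x_{2}))+F.
$$
In each tube replace the corresponding $2\times2$ block of $A_{0}$ by
$A'$, extended periodically, and call the result $A$. Then
$ADV-A_{0}DV_{0}$ is the sum of the fields $F$ over all tubes, and this
sum converges in $L_{2,\rm loc}$. Its divergence is $V_{0}-V$, which
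gives \eqref{eigen}. \qed

\begin{lemma}\label{lem tubes}
The assumptions of Lemma \ref{lem transport} hold for the above $V$ and
$\nu$.
\end{lemma}

Proof. The lower bound on $|DV|$ is contained in Lemma \ref{lem V}. We
construct $\theta=\theta_{ij}$ and $\xi=\xi_{ij}$ for $i\geq3$ by using
the pair $(x_{1},x_{2})$. For $i=1$ and $i=2$ one does the same with
$(x_{2},x_{3})$ and $(x_{3},x_{1})$, respectively.

In each disk of rank $j$ set
$$
\theta=\frac{c_{0}\Lambda(\rho/r)}{m_{j}r^{2}},\quad
\tilde\theta=\frac{1}{\pi m_{j}\ell^{2}},\quad
\xi'=\frac{y}{2\pi\rho^{2}}\int_{|y'|<\rho}(\theta-\tilde\theta)\,dy',
$$
where $c_{0}^{-1}=\int_{\bR^{2}}\Lambda(|y|)\,dy$. Extend these
functions by zero to the rest of $[-1/2,1/2]^{2}$, and then
periodically. Both $\theta$ and $\tilde\theta$ have integral $1/m_{j}$
over each disk. Hence they have mean value one and
$\Div\xi'=\theta-\tilde\theta$. By \eqref{count},
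\begin{equation}\label{sizes}
\theta\leq Nj^{4}R^{2-2\alpha},\quad\tilde\theta\leq Nj^{4},\quad
|\xi'|\leq\frac{Nj^{4}\ell^{2}}{\max(\rho,r)}.
\end{equation}

Let $\bar\theta(x_{2})=\int_{-1/2}^{1/2}\tilde\theta(s,x_{2})\,ds$ and
$$
\xi''=e_{1}\int_{-1/2}^{x_{1}}
\big[\tilde\theta(s,x_{2})-\vartheta(s)\bar\theta(x_{2})\big]\,ds
+e_{2}\,\vartheta(x_{1})\int_{-1/2}^{x_{2}}\big[\bar\theta(s)-1\big]\,ds.
$$
This field is periodic, and $\Div\xi''=\tilde\theta-\vartheta(x_{1})$.
Its first component vanishes unless $x_{2}\in(-h,0)$ modulo one, in
which case $\mu\geq N^{-1}$. Thus $|\xi''|\leq Nj^{4}\mu$. We put
$$
\xi=\xi'+\xi''+\xi_{1}^{0}.
$$

By \eqref{xi0} and \eqref{sizes},
$$
\Div\xi=\theta-\mu,\quad|\xi|\leq Nj^{4}(1+R^{1-2\alpha})\mu.
$$
Since $\alpha>0$, and $\nu>2-2\alpha$ by \eqref{param}, we obtain
\eqref{T1}.

In the tubes of rank $j$, \eqref{sizes} gives
$|\xi'|\leq Nj^{4}(\ell/r)^{\gamma}\lambda$. By Lemma \ref{lem V} it
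follows that
$$
|\xi|\leq Nj^{4}R^{\gamma(1-\alpha)}\mu^{\beta}|DV|
$$
in $\bR^{n}$. This implies \eqref{T3}, because
$\gamma(1-\alpha)<\nu(1-\beta)$ by \eqref{param}.

Finally, since $r=1/R$ and $|\Lambda'|\leq N\Lambda^{\beta}$,
$$
R\theta+|D\theta|\leq NR\,(j^{4}R^{2-2\alpha})^{1-\beta}\theta^{\beta}.
$$
Where $\theta>0$ we have $\rho<r$, and hence
$|DV|\geq\gamma R^{(1-\alpha)(1-\gamma)}$. Therefore \eqref{T2} follows
from the inequality
$$
1+(2-2\alpha)(1-\beta)<\nu(1-\beta)+(1-\alpha)(1-\gamma),
$$
which is \eqref{param} rewritten. \qed

\medskip

By Lemmas \ref{lem V}, \ref{lem tubes}, and \ref{lem transport}, we can
apply Lemma \ref{lem reduction}. This completes the proof of Theorem
\ref{thm example}.

\section{Proof of Theorem \protect\ref{thm bmo}}\label{sec bmo}

We need the following results of Aronson \cite{Aro}. Let $A(t,x)$ be
measurable, with $A\xi\cdot\xi\geq\delta|\xi|^{2}$ and
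$|A|\leq\delta^{-1}$. Let $u_{0}^{2}e^{-|x|}$ be integrable, as is the
case for $u_{0}\in\mathrm{BMO}$. Then the problem
\begin{equation}\label{linear}
u_{t}=\Div(ADu),\quad u(0)=u_{0},
\end{equation}
has at most one solution satisfying \eqref{growth}. Moreover, a
solution is given by $u(t,x)=\int p(t,x,y)u_{0}(y)\,dy$, where
$$
0\leq p(t,x,y)\leq Nt^{-n/2}e^{-|x-y|^{2}/(Nt)},\quad
\int p(t,x,y)\,dy=1,
$$
and $N=N(n,\delta)$. In particular, $u$ is bounded if $u_{0}$ is.

Let $\|u_{0}\|_{*}$ be the BMO seminorm, and let $\bar u_{0}(x,r)$ be the
mean value of $u_{0}$ over $B_{r}(x)$. The mean value of
$|u_{0}-\bar u_{0}(x,r)|$ over $B_{2^{k}r}(x)$ is at most
$N(k+1)\|u_{0}\|_{*}$. Summing over dyadic annuli, we find
\begin{equation}\label{bmo1}
|u(t,x)-\bar u_{0}(x,\sqrt t)|\leq N\|u_{0}\|_{*}.
\end{equation}
Hence $|u|$ is dominated by a constant times $|\ln t|+\ln(2+|x|)$, and
\eqref{growth} holds.

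By \eqref{bmo1}, the oscillation of $u$ in
$(s/2,\min(2s,1))\times B_{2\sqrt s}(x)$ is at most $N\|u_{0}\|_{*}$.
Nash's theorem therefore gives \eqref{holder} with
$\alpha=\alpha_{0}(n,\delta)$ and with $M$ independent of $A$. Next, for
$c=\bar u_{0}(x_{0},1)$ we have
$|u-c|\leq N(1+|\ln t|)\|u_{0}\|_{*}$ in $(0,1)\times B_{2}(x_{0})$. By
the inequalities of Caccioppoli and John--Nirenberg,
\begin{align}
\int_{0}^{1}\int_{B_{1}(x_{0})}|Du|^{2}\,dxdt
&\leq N\int_{B_{2}(x_{0})}\Big(|u_{0}-c|^{2}
+\int_{0}^{1}|u-c|^{2}\,dt\Big)dx\notag\\
&\leq N\|u_{0}\|_{*}^{2}.\label{bmo2}
\end{align}

Now let $u$ and $v$ be two solutions of \eqref{eq} with initial value
$u_{0}$, both satisfying \eqref{growth}. Each of them solves a problem
of the form \eqref{linear}. So both lie in $\cH^{\alpha_{0}}$ and
satisfy \eqref{energy}, and $u-v$ is bounded by \eqref{bmo1}. Theorem
\ref{thm general} yields $u=v$.

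To prove existence, let $\mathcal K$ be the set of continuous functions
on $(0,1]\times\bR^{n}$ which satisfy \eqref{bmo1} and \eqref{holder}
with the constants just found. It is convex, and it is compact in the
topology of locally uniform convergence. For $\tilde u\in\mathcal K$ let
$\mathcal T\tilde u\in\mathcal K$ be the above solution of
\eqref{linear} with $A=a(t,x,\tilde u)$.

If $\tilde u_{m}\to\tilde u$ in $\mathcal K$, then
$a(t,x,\tilde u_{m})\to a(t,x,\tilde u)$ pointwise and boundedly. Along
any subsequence on which $\mathcal T\tilde u_{m}$ converges in
$\mathcal K$, these functions and their gradients converge weakly in
$L_{2}((0,1)\times B)$ for every ball $B$, by \eqref{bmo1} and
\eqref{bmo2}. The limit solves \eqref{linear} with $A=a(t,x,\tilde u)$
and satisfies \eqref{growth}, so it equals $\mathcal T\tilde u$. Thus
$\mathcal T$ is continuous. By the Schauder--Tychonoff theorem it has a
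fixed point, which is the required solution. \qed

\begin{thebibliography}{99}

\bibitem{AL} H.W. Alt and S. Luckhaus,
\emph{Quasilinear elliptic-parabolic differential equations},
Math. Z. 183 (1983), 311--341.

\bibitem{AM} B. Andreianov and M. Maliki,
\emph{A note on uniqueness of entropy solutions to degenerate parabolic
equations in $\bR^{N}$},
NoDEA Nonlinear Differential Equations Appl. 17 (2010), 109--118.

\bibitem{Aro} D.G. Aronson,
\emph{Non-negative solutions of linear parabolic equations},
Ann. Scuola Norm. Sup. Pisa (3) 22 (1968), 607--694.

\bibitem{Art} M. Artola,
\emph{Sur une classe de probl\`emes paraboliques quasi-lin\'eaires},
Boll. Un. Mat. Ital. B (6) 5 (1986), 51--70.

\bibitem{AB} P. Auscher and S. Bechtel,
\emph{Existence and uniqueness of weak solutions to quasilinear PDEs
with critical data}, arXiv:2605.00439 (2026).

\bibitem{BK} Ph. B\'enilan and S.N. Kruzhkov,
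\emph{Conservation laws with continuous flux functions},
NoDEA Nonlinear Differential Equations Appl. 3 (1996), 395--419.

\bibitem{CR} M. Chipot and J.-F. Rodrigues,
\emph{Comparison and stability of solutions to a class of quasilinear
parabolic problems},
Proc. Roy. Soc. Edinburgh Sect. A 110 (1988), 275--285.

\bibitem{Gr} L. Gross, \emph{Logarithmic Sobolev inequalities},
Amer. J. Math. 97 (1975), 1061--1083.

\bibitem{KP} S.N. Kruzhkov and E.Yu. Panov,
\emph{Conservative quasilinear first-order laws with an infinite domain
of dependence on the initial data},
Soviet Math. Dokl. 42 (1991), 316--321.

\bibitem{LSU} O.A. Ladyzhenskaya, V.A. Solonnikov, and N.N. Ural'tseva,
\emph{Linear and quasi-linear equations of parabolic type},
Amer. Math. Soc., Providence, RI, 1968.

\bibitem{Li} G.M. Lieberman,
\emph{Second order parabolic differential equations},
World Scientific, River Edge, NJ, 1996.

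\bibitem{Me} N.G. Meyers,
\emph{An $L^{p}$-estimate for the gradient of solutions of second order
elliptic divergence equations},
Ann. Scuola Norm. Sup. Pisa (3) 17 (1963), 189--206.

\bibitem{Na} J. Nash,
\emph{Continuity of solutions of parabolic and elliptic equations},
Amer. J. Math. 80 (1958), 931--954.

\end{thebibliography}

\end{document}
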